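# Dirac's conjecture without regularity assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dirac conjectured that every first-class constraint of a Hamiltonian system generates gauge transformations. The conjecture is known under regularity assumptions, and it is false in general if constraints are identified with their zero sets. We prove it without regularity assumptions when "weakly zero" means "in the ideal produced by Dirac's algorithm". The constraints may be of mixed class, dependent, singular or non-reduced, all ranks may jump, and the multipliers need not be solvable. For every local Hamiltonian system, in any space dimension, the extended and total formalisms are equivalent by a local formal change of variables. For polynomial systems, first-class constraints commute on shell with every local quantity whose evolution is determined by the initial data. In analytic mechanics, their flows generically join states that evolve from the same initial state. The classical form of the conjecture follows on every generically reduced component of the final constraint scheme.

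## 1. Introduction

In a constrained Hamiltonian system, one initial state can evolve into several states, which must then be physically equivalent. Dirac showed that primary first-class constraints generate such equivalences, and wrote [1, pp. 23–24]:

> I think it may be that all the first-class secondary constraints should be included among the transformations which don't change the physical state, but I haven't been able to prove it.

The extended Hamiltonian rests on this conjecture. So does the identification of physical states with the null leaves of the final constraint manifold. Cendra, Etchechoury and Ferraro [2] discuss that identification under constant-rank hypotheses, and name the singular and global cases of the theory as future work.

### Previous results

If the final constraints are taken to be all functions vanishing on the constraint set, the conjecture is false (Cawley [3]; see also Gotay [4] and [5, Ch. 1]). The strongest positive results I know are these.

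- Costa, Girotti and Simões [6] proved it for systems having only first-class constraints.
- Henneaux, Teitelboim and Zanelli [7], [5, Ch. 3] allow second-class constraints, under regularity and constant-rank assumptions on the stages of the algorithm. The equivalence of the total and extended formalisms is likewise known under regularity conditions; see [8, §3.3].
- Gitman and Tyutin [9] proved it for finite-dimensional theories whose constraint structure is the same at every point and equals that of the quadratic approximation.
- The idea that a constraint such as $p^2$ should not be replaced by $p$ appears in Di Stefano [10] and García–Pons [11]. Rothe and Rothe [12] showed that the unmodified constraints assemble into symmetries of the total action. Their proof covers purely first-class mechanical systems with finite structure functions.

Lyakhovich and Sharapov [13] compute the true gauge symmetries of regular systems whether or not the conjecture holds. For systems with ineffective constraints, García and Pons point out the lack of a general theory of gauge generators. For a recent review see [14].

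### What is new

Theorems 1–3 need no assumption on the intermediate stages of the algorithm and no separation of the constraints into classes. They do not even need a first-class Hamiltonian. Theorems 1 and 2 cover field theories, and no differential operator is inverted. When a first-class Hamiltonian does exist, as Dirac assumed, Theorem 4 gives an exact global formula that is valid at singular points too.

Instead of putting the constraints in a normal form, we perturb the Hamiltonian by a first-class constraint, in the spirit of Peierls. The algorithm survives this perturbation, and we then undo the perturbation by a version of Moser's path method.

## 2. Setting and results

### Local Hamiltonian systems

The fields $x=(x^1,\dots,x^n)$ depend on time $t$ and on $y\in\mathbb R^d$. Mechanics is the case $d=0$. Let $\mathcal O$ be one of the following rings: the polynomials on $U=\mathbb R^n$ or $\mathbb C^n$, or the smooth or analytic functions on a convex open set $U\subset\mathbb R^n$. The ring of local functions is
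$$R=\mathcal O[\partial^\alpha x^i:\ |\alpha|\ge1],$$
with total spatial derivatives $\partial_1,\dots,\partial_d$. A *$\partial$-ideal* is an ideal stable under them. We write $a\sim b$ if $a-b$ is a spatial divergence. For $d=0$ this means $a=b$.

Fix a Hamiltonian differential operator $\Pi$ with coefficients in $R$ [15, Ch. 7]. For $d=0$ this is a Poisson tensor. Let $X_h$ be the derivation that commutes with the $\partial_i$, obeys the chain rule, and satisfies $X_hx=\Pi\,\delta h/\delta x$. The density $h$ may contain auxiliary fields, which $X_h$ kills. We use the standard identities
$$h\sim0\ \Rightarrow\ X_h=0,\qquad X_fh\sim-X_hf,\qquad [X_f,X_h]=X_{X_fh}.\tag{1}$$

For $f,h\in R$, define a differential operator $\{f,h\}$ by $\{f,h\}\eta=X_{\eta h}f$, where $\eta$ is an auxiliary field. For $d=0$ it is the Poisson bracket. We write $\{f,h\}\in I$ if all its coefficients lie in $I$. Each coefficient is a derivation in $f$, and for $e\in R$,
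$$\{\partial_if,h\}=\partial_i\circ\{f,h\},\quad \{f,h\}=-\{h,f\}^*,\quad X_e\{f,h\}=\{X_ef,h\}+\{f,X_eh\}.\tag{2}$$
So for a $\partial$-ideal $I$, the relation $\{f,h\}\in I$ is symmetric. For fixed $h$, the elements $f\in I$ satisfying it form a $\partial$-ideal.

Let $H,\phi_1,\dots,\phi_m\in R$ be arbitrary. The *total system*, with multipliers $u^a$, is
$$\dot x=X_{H+u^a\phi_a}\,x,\qquad \phi_a=0.\tag{T}$$
This includes the foliated systems of [2, §7]: adjoin the leaf parameters $C_i$ as Casimir variables and impose $\phi_i-C_i=0$.

**Dirac's algorithm.** Let $I_0$ be the $\partial$-ideal generated by the $\phi_a$. Its elements are the *primary* constraints. Put
$$K_k=\{f\in I_k:\ \{f,\phi_a\}\in I_k\text{ for all }a\},$$
and let $I_{k+1}$ be the $\partial$-ideal generated by $I_k$ and $X_HK_k$. Thus each step adjoins exactly those consistency conditions from which the multipliers drop out. No radicals are taken.

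The *constraint ideal* is $I=\bigcup_kI_k$. It vanishes on every solution of (T), and
$$f\in I,\quad \{f,\phi_a\}\in I\ \text{ for all }a\quad\Longrightarrow\quad X_Hf\in I.\tag{3}$$
A function $g$ is *first class* if $\{g,I\}\subset I$. It is a *first-class constraint* if in addition $g\in I$. For regular systems these are the usual notions.

### Results

Given first-class constraints $g_1,\dots,g_r$ and smooth functions $\rho^b(t,y)$, the *extended system* is
$$\dot x=X_{H+u^a\phi_a+\varepsilon\rho^bg_b}\,x,\qquad\phi_a=0.\tag{E}$$
An *$\varepsilon$-solution* of (T) or (E) is a formal series $(x,u)$ in $\varepsilon$ that satisfies the equations to all orders. Its coefficients are smooth functions on an open set $\Omega$ of spacetime, and the leading term of $x$ takes values in $U$.

**Theorem 1 (the extended and total formalisms are equivalent).** *For every system and all first-class constraints $g_b$ there are series*
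$$\tilde x=x+\sum_{k\ge1}\varepsilon^kx_k,\qquad \tilde u=u+\sum_{k\ge1}\varepsilon^ku_k$$
*with the following properties.*

1. *The $x_k,u_k$ are polynomials over $R$ in $u,\rho$ and their spacetime derivatives, and they vanish when $\rho=0$.*
2. *For every $\rho$, the map $(x,u)\mapsto(\tilde x,\tilde u)$ is a bijection from the $\varepsilon$-solutions of (T) onto those of (E).*
3. *The whole ideal $I$ vanishes on every $\varepsilon$-solution of (E).*

In particular, outside the support of $\rho$, every extended history coincides with a history of the original system. No convergence in $\varepsilon$ is claimed. The remaining theorems do not involve $\varepsilon$.

Suppose $\mathcal O=\mathbb C[x]$. Call $F\in R$ *deterministic* if any two solutions of (T) in $\mathbb C[[t,y]]$ with the same initial data $x|_{t=0}$ give the same series $F(x)$.

**Theorem 2 (polynomial systems in any dimension).** *Let $\mathcal O=\mathbb C[x]$.*

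*(a) The radical $\sqrt I$ consists exactly of the local functions vanishing on all power series solutions of (T).*

*(b) If $g$ is a first-class constraint and $F$ is deterministic, then $\{F,g\}$ vanishes on every solution.*

*(c) Let $\mathfrak p$ be a minimal prime of $I$ with $IR_{\mathfrak p}=\mathfrak pR_{\mathfrak p}$. If $g\in\mathfrak p$, $\{g,\mathfrak p\}\subset\mathfrak p$ and $F$ is deterministic, then $\{F,g\}\in\mathfrak p$.*

Part (a) says that the algorithm finds the true constraint set although it never takes radicals. Part (b) is Dirac's conjecture. Part (c) is its classical form, which can therefore fail only on components that are generically non-reduced.

The next theorem uses Dirac's own criterion of physical equivalence.

**Theorem 3 (finite transformations in mechanics).** *Let $d=0$, with real data, and let $Z$ be the zero set of $I$. Let $S$ be a relatively open subset of $Z$ that is a submanifold, and suppose that solutions of (T) pass through a dense subset of $S$. Assume one of the following:*

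*(a) the data are analytic;*

*(b) at each point of $S$, the ideal $I$ contains $\operatorname{codim}S$ functions with independent differentials.*

*Then every point of a dense open subset of $S$ lies on a submanifold $N\subset S$ with two properties. All points of $N$ evolve under (T) from the same initial state in the same time. For every first-class constraint $g$, the field $X_g$ is tangent to $N$.*

*In case (b), $TN$ is the whole null distribution $\mathcal K=TS\cap\Pi(TS^\circ)$.*

The density hypothesis only says that no real constraint is missing on $S$.

**Theorem 4 (an exact formula).** *Suppose that some $H'\in H+I_0$ satisfies $X_{H'}I\subset I$. Then every first-class constraint $g\in I_k$ has the form*
$$g=\psi_0+X_{H'}\psi_1+\dots+X_{H'}^k\psi_k,\tag{4}$$
*where the $\psi_j$ are primary first-class constraints.*

*Suppose also that $d=0$, the data are real, and either they are analytic or $I$ is finitely generated. Then for every $x\in Z$, singular or not, each point of the $X_g$-trajectory of $x$ is joined to $x$ by finitely many solution arcs of (T), run forwards or backwards, of total signed duration zero. For $d=0$, both assertions hold on an arbitrary Poisson manifold.*

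## 3. Proof of Theorem 1

For later use we work over any localization $R'$ of $R$, and assume only
$$g_b\in IR',\qquad\{I,g_b\}\subset IR'.\tag{5}$$
All our operations and identities extend to $R'$.

Adjoin variables $u^a_{\alpha,k}$ and $\rho^b_{\alpha,k}$, standing for $\partial^\alpha\partial_t^ku^a$ and $\partial^\alpha\partial_t^k\rho^b$. Put
$$\mathcal A=R'[u^a_{\alpha,k},\rho^b_{\alpha,k}][[\varepsilon]],$$
with the $\varepsilon$-adic topology. Let $\mathfrak r$ be the closed ideal generated by the $\rho^b_{\alpha,k}$. Let $\tau$ be the derivation that raises the index $k$ and kills $R'$ and $\varepsilon$. The time derivatives along (E) and (T) are
$$D=\tau+X_{H+u^a\phi_a+\varepsilon\rho^bg_b},\qquad D_0=\tau+X_{H+u^a\phi_a}.$$
By (1),
$$[D,X_G]=X_{DG}\qquad(G\in\mathcal A).\tag{6}$$

Let $\mathcal J$ be the ideal generated by all $\partial^\alpha D^k\phi_a$, and let $J$ be its closure. Put
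$$Q=\mathcal A/J,\qquad Q_0=Q/\varepsilon Q=R'[u^a_{\alpha,k},\rho^b_{\alpha,k}]/(\partial^\alpha D_0^k\phi_a).$$

**Lemma 5.** *Every $f\in IR'$ can be written $f=\sum_{k\ge0}\varepsilon^kj_k$ with $j_k\in\mathcal J$. In particular, $IR'\subset J$.*

*Proof.* Let $\mathcal I$ be the ideal of $\mathcal A$ generated by all $D^kI$. The ideal $\mathcal J+\varepsilon\mathcal I$ is stable under $D$ and the $\partial_i$, and it contains $I_0$. Suppose that it contains $I_k$, and let $f\in K_k$. Then
$$X_Hf=Df-\{f,\phi_a\}u^a-\varepsilon\{f,g_b\}\rho^b.$$
The first two terms on the right lie in $\mathcal J+\varepsilon\mathcal I$ by induction. The third lies in $\varepsilon\mathcal I$ by (5). So the ideal contains $I_{k+1}$. Hence $\mathcal I=\mathcal J+\varepsilon\mathcal I$, and iterating this equality proves the lemma. ∎

Apply the lemma to each $g_b$ and multiply by $\rho^b$. Integrate by parts term by term, with respect to $D$ and the $\partial_i$, until no derivative acts on the $\phi_a$. We obtain $G,v^a\in\mathfrak r$ with
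$$\rho^bg_b\sim DG+v^a\phi_a.\tag{7}$$

**Lemma 6.** *For all $a$, $X_G\phi_a\in J$.*

*Proof.* We vary (7) with respect to the multipliers. Adjoin auxiliary fields $\eta^a$ with $D\eta^a=0$. Let $W_k$ be the derivation that sends $u^a_{\alpha,k}$ to $\partial^\alpha\eta^a$ and kills $R'$ and all other variables. Then
$$[W_k,D]=W_{k-1}\quad(k\ge1),\qquad [W_0,D]=X_{\eta^a\phi_a}.$$
We also have
$$W_kG\sim\eta^aG_{a,k},\qquad\text{where}\quad G_{a,k}=\sum_\alpha(-\partial)^\alpha\frac{\partial G}{\partial u^a_{\alpha,k}}.$$
By (1), $X_{\eta^a\phi_a}G\sim-\eta^aX_G\phi_a$. Finally, $W_k(v^a\phi_a)=(W_kv^a)\phi_a\sim\eta^aj_a$ for some $j_a\in J$.

Apply $W_k$ to (7). The left side gives zero. If the $c_a$ are independent of $\eta$ and $\eta^ac_a\sim0$, then $c_a=0$. Therefore
$$DG_{a,0}-X_G\phi_a\in J,\qquad DG_{a,k}+G_{a,k-1}\in J\quad(k\ge1).$$
It follows that $X_G\phi_a\equiv(-1)^kD^{k+1}G_{a,k}\pmod J$ for every $k$. Each $\varepsilon$-coefficient of $G$ involves finitely many variables, so $G_{a,k}\to0$ as $k\to\infty$. Since $J$ is closed, the lemma follows. ∎

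Let $V$ be the continuous derivation that sends $u^a_{\alpha,k}$ to $\partial^\alpha D^kv^a$ and kills $R'$, $\varepsilon$ and the $\rho^b_{\alpha,k}$. Define
$$Y=\partial_\varepsilon+X_G-V.$$

**Proposition 7.** *The derivation $Y$ descends to $Q$, and*
$$\Theta:Q\to Q_0[[\varepsilon]],\qquad\Theta(f)=\sum_{k\ge0}\frac{\varepsilon^k}{k!}\,(Y^kf\bmod\varepsilon)$$
*is an isomorphism of algebras. It is the identity modulo $\varepsilon$, fixes $\varepsilon$ and $\rho$, commutes with the $\partial_i$, and satisfies $\Theta D=D_0\Theta$.*

*Proof.* The derivation $Y$ commutes with the $\partial_i$. The commutator $[Y,D]$ kills $\varepsilon$ and the $\rho^b_{\alpha,k}$. It kills the $u^a_{\alpha,k}$ by the definition of $V$. For $f\in R'$, equations (6) and (7) give
$$[Y,D]f=X_{\rho^bg_b}f-X_{DG}f-\{f,\phi_a\}v^a=X_{v^a\phi_a}f-\{f,\phi_a\}v^a.$$
In $X_{v^a\phi_a}f$, the terms in which the variational derivative falls on $\phi_a$ add up to $\{f,\phi_a\}v^a$. Every other term has a factor $\partial^\alpha\phi_a$. So the continuous derivation $[Y,D]$ takes all its values in $J$.

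By Lemma 6, $Y\phi_a\in J$. Induction gives $Y\partial^\alpha D^k\phi_a\in J$, and continuity gives $YJ\subset J$. Thus $Y$ descends to $Q$, where it commutes with $D$.

By the Leibniz rule, $\Theta$ is a homomorphism. It has the stated properties because $Y\varepsilon=1$, $Y\rho=0$, and $Y$ commutes with $D$ and the $\partial_i$ on $Q$. Moreover,
$$\Theta(\varepsilon^kf)=\varepsilon^k(f\bmod\varepsilon)+O(\varepsilon^{k+1}),$$
so $\Theta$ induces a bijection $\varepsilon^kQ/\varepsilon^{k+1}Q\to\varepsilon^kQ_0$ for each $k$. Both rings are complete and separated, so $\Theta$ is bijective. ∎

*Proof of Theorem 1.* Take $R'=R$, and let $x_k$ and $u_k$ be $Y^kx/k!$ and $Y^ku/k!$ evaluated at $\varepsilon=0$. Since $Yx,Yu\in\mathfrak r$ and $Y\mathfrak r\subset\mathfrak r$, assertion 1 holds.

Fix $\rho$. Substituting an $\varepsilon$-solution of (E) gives an algebra homomorphism $s:Q\to C^\infty(\Omega)[[\varepsilon]]$. It fixes $\varepsilon$, sends $\rho$ to the given function, and turns $D,\partial_i$ into the spacetime derivatives. The leading term of $s(x)$ takes values in $U$.

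Conversely, every homomorphism with these properties comes from an $\varepsilon$-solution. Indeed, on the convex set $U$, any $f\in\mathcal O$ differs from its degree-$k$ Taylor polynomial at a point $a$ by an element of $(x-a)^{k+1}\mathcal O$. Hence $s(f)=f(s(x))$.

The same correspondence holds for (T) and $Q_0[[\varepsilon]]$. Composition with $\Theta$ now proves assertion 2. Assertion 3 follows from Lemma 5. ∎

## 4. Proof of Theorem 2

Fix a minimal prime $\mathfrak p$ of $I$. Put $R'=R_{\mathfrak p}$, $I'=IR'$, $\mathfrak m=\mathfrak pR'=\sqrt{I'}$ and $L=R'/\mathfrak m$.

We use a standard observation: a derivation $\theta$ of $R'$ that preserves $I'$ also preserves $\mathfrak m$. Indeed, let $f\in\mathfrak m$ and let $e\ge1$ be minimal with $f^e\in I'$. Then $ef^{e-1}\theta f\in I'$, so $\theta f$ is not a unit. In particular, $\mathfrak m$ is a $\partial$-ideal.

**Step 1: property (3) holds for $\mathfrak m$.** Clearing denominators shows that it holds for $I'$. Let $f\in\mathfrak m$ satisfy $\{f,\phi_a\}\in\mathfrak m$ for all $a$, and take $e$ as above.

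The operators $\{f,\phi_a\}$ have finitely many coefficients, all nilpotent modulo $I'$. Choose a monomial $M$ in these coefficients, possibly $1$, of maximal degree subject to $Mf^{e-1}\notin I'$. Then $Mf^e\in I'$, and
$$\{Mf^e,\phi_a\}\equiv eMf^{e-1}\{f,\phi_a\}\equiv0\pmod{I'}.$$
By (3), $X_H(Mf^e)\in I'$, so $eMf^{e-1}X_Hf\in I'$. Thus $X_Hf$ is not a unit, that is, $X_Hf\in\mathfrak m$.

**Step 2: the generic solution.** Define
$$A_k=R'[u^a_{\alpha,l}:l<k]\big/(D_0^jf:\ f\in\mathfrak m,\ j\le k).$$
Thus $A_0=L$. We claim that $A_{k+1}$ is a polynomial ring over $A_k$.

The ring $A_{k+1}$ is the quotient of $A_k[u^a_{\alpha,k}]$ by the classes $\ell(f)$ of $D_0^{k+1}f$, for $f\in\mathfrak m$. These have the form
$$\ell(f)=\{f,\phi_a\}u^a_{0,k}+c(f),\qquad c(f)\in A_k.$$
By the Leibniz rule, $\ell$ is $R'$-linear, so its image is an $L$-vector space.

Suppose that the linear part of $\ell(f)$ vanishes. By Step 1, $D_0f\in\mathfrak mR'[u^a_{\alpha,0}]$, and applying $D_0^k$ gives $\ell(f)=0$. So a basis of the image of $\ell$ has independent linear parts, with coefficients in the field $L$. Complete these linear parts to a basis of the $L$-span of the $u^a_{\alpha,k}$. In the new variables, the relations simply eliminate some of the variables. This proves the claim.

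Hence $A=\bigcup_kA_k$ is a polynomial ring over $L$, on which $D_0$ and the $\partial_i$ act. Every $L$-algebra homomorphism $\sigma:A\to L$ gives a solution of (T) in $L[[t,y]]$, through the Taylor map
$$f\mapsto\sum_{\alpha,k}\sigma(\partial^\alpha D_0^kf)\,\frac{y^\alpha t^k}{\alpha!\,k!}.$$
All these solutions have the same initial data, since $\sigma$ fixes $L$.

Such solutions can be transferred to $\mathbb C$. Let $L_0\subset\mathbb C$ be a countable field over which the system and any given local function are defined. The coefficients of finitely many solutions generate a countable extension of $L_0$, and this extension embeds in $\mathbb C$ over $L_0$.

This proves (a). A function outside $\sqrt I$ lies outside some minimal prime $\mathfrak p$, and so is nonzero on one of these solutions. The other inclusion is clear.

**Step 3: deterministic quantities.** Let $F$ be deterministic. Then the class of $D_0^kF$ in $A$ lies in $L$ for every $k$. Otherwise it would be a nonconstant polynomial, and two choices of $\sigma$ would give the same initial data but different series for $F$.

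Choose representatives $F_k\in R'$ of these classes, with $F_0=F$. The element $D_0F_k-F_{k+1}$ vanishes in $A$, hence in its subring $A_1$. That is,
$$D_0F_k-F_{k+1}\in(\mathfrak m,\ D_0\mathfrak m)\subset R'[u^a_{\alpha,0}].\tag{8}$$

**Step 4: the bracket vanishes.** Let $g$ satisfy (5). We show that $\{F,g\}\in\mathfrak m$. Proposition 7 gives a homomorphism
$$s:\mathcal A\to Q\xrightarrow{\ \Theta\ }Q_0[[\varepsilon]]\to A[\rho_{\alpha,l}][[\varepsilon]],\qquad sD=D_0s.$$
By Lemma 5, $s$ kills $I'$. Its target is a domain, so it kills $\mathfrak m$.

The observation on derivations gives $\{\mathfrak m,g\}\subset\mathfrak m$. Since $D_0f=Df-\varepsilon\{f,g\}\rho$ for $f\in R'$, the map $s$ also kills $D_0\mathfrak m$. By (8),
$$D_0\,s(F_k)=s(F_{k+1})+\varepsilon\,s(\{F_k,g\}\rho).$$
Let $a_k$ be the coefficient of $\varepsilon$ in $s(F_k)$. Then, in $A[\rho_{\alpha,l}]$,
$$a_{k+1}=D_0a_k-\{F_k,g\}\rho.\tag{9}$$

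By the definition of $\Theta$, $a_k$ is the class of $X_{G^0}F_k$, where $G^0=G|_{\varepsilon=0}$. It therefore vanishes at $\rho=0$, and it involves only variables $\rho_{\alpha,l}$ with $l\le l_0$, where $l_0$ is independent of $k$.

Suppose that some $a_k$ is nonzero, and let $l\ge0$ be the largest time index of a variable $\rho_{\alpha,l}$ occurring in it. Then $D_0a_k$ contains $\rho_{\alpha,l+1}$ with the nonzero coefficient $\partial a_k/\partial\rho_{\alpha,l}$. The last term of (9) involves only time index $0$. So the largest index in $a_{k+1}$ is $l+1$. Repeating this argument contradicts the bound $l_0$.

Thus every $a_k$ vanishes, and (9) with $k=0$ gives $\{F,g\}\in\mathfrak m$.

A first-class constraint satisfies (5) at every minimal prime. Hence $\{F,g\}\in\sqrt I$, which proves (b). The hypotheses of (c) give (5) at $\mathfrak p$, which proves (c). ∎

## 5. Proof of Theorem 3

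**Tangency.** We need two facts.

(i) For a first-class constraint $g$, the field $X_g$ is tangent to $S$.

(ii) If $I$ vanishes on a formal arc $x+\varepsilon\xi+\cdots$ with $x\in S$, then $\xi\in T_xS$.

Both are immediate in case (b). In case (a), for $f\in I$ all the derivatives $X_g^kf$ vanish on $Z$. By analyticity the flow of $X_g$ preserves $Z$, which gives (i).

For (ii) in case (a), we use Frisch's theorem that the analytic germs along a closed cube form a Noetherian ring [16]. It implies that finitely many elements of $I$ define $Z$ near $x$. By Artin's theorem [17], a formal solution of finitely many analytic equations agrees to any prescribed order with a convergent solution. So $\xi$ is the velocity of an arc in $Z$, which lies in $S$ near $x$.

**The control system on $S$.** Consider the linear maps
$$B_x:\mathbb R^m\to T_xU/T_xS,\qquad u\mapsto u^aX_{\phi_a}(x).$$
Their rank is locally constant on a dense open subset of $S$. There the class of $X_H$ lies in the image of $B_x$: this holds at points on solutions, and it extends by continuity.

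On a small open piece $S_1$ of this subset, choose a smooth $b_0$ with $X_H+b_0^aX_{\phi_a}$ tangent to $S$, and a smooth frame $b_1,\dots,b_\nu$ of $\ker B$. Extend these functions to a neighborhood of $S_1$ in $U$. The solutions of (T) in $S_1$ are exactly the trajectories of
$$\dot x=f(x,w):=X_H+(b_0^a+w^jb_j^a)X_{\phi_a},$$
with arbitrary smooth controls $w(t)$. It suffices to prove the theorem on each piece $S_1$.

Let $\gamma:[-T,0]\to S_1$ be a trajectory with control $w$. Let $\Phi_t$ be the linearized flow of $f$ from time $t$ to time $0$. The first-order variations of the endpoint, with $\gamma(-T)$ fixed, form the vector space
$$\mathcal R_\gamma=\Big\{\int_{-T}^0\Phi_t\big(\delta w^jb_j^aX_{\phi_a}\big)\,dt\ :\ \delta w\text{ smooth}\Big\}\subset T_{\gamma(0)}S.$$

**Claim.** *For every first-class constraint $g$, $X_g(\gamma(0))\in\mathcal R_\gamma$.*

Take $\rho$ with compact support in $(-T,0)$. Theorem 1 turns $\gamma$ into an $\varepsilon$-solution $\gamma+\varepsilon\xi+\cdots$ of (E), with $\xi=0$ outside the support of $\rho$. The ideal $I$ vanishes on it, so $\xi$ is tangent to $S$ by (ii). The terms of order $\varepsilon$ in (E) give
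$$\dot\xi-\partial_xf\,\xi=\mu^aX_{\phi_a}+\rho X_g$$
for some smooth $\mu(t)$.

The left side equals $\Phi_t^{-1}\frac{d}{dt}(\Phi_t\xi)$, so it is tangent to $S$. By (i), $\mu\in\ker B$, so $\mu=\delta w^jb_j$ for a smooth $\delta w$. Apply $\Phi_t$ and integrate. Since $\xi$ vanishes at both ends,
$$\int_{-T}^0\rho(t)\,\Phi_tX_g(\gamma(t))\,dt\in\mathcal R_\gamma.$$
Let $\rho\ge0$ have integral one and concentrate at $0$. The finite-dimensional space $\mathcal R_\gamma$ is closed, so the claim follows.

**Construction of $N$.** Let $r(x)$ be the maximum of $\dim\mathcal R_\gamma$ over all trajectories in $S_1$ ending at $x$. This function is lower semicontinuous: keep the control and solve backwards from a nearby endpoint. It is bounded and integer-valued, so it is locally constant on a dense open set.

Take $x$ in that set and a trajectory $(\gamma,w)$ attaining $r=r(x)$. Choose variations $w_1,\dots,w_r$ that give a basis of $\mathcal R_\gamma$. For small $c\in\mathbb R^r$, let $\gamma_c$ start at $\gamma(-T)$ with control $w+\sum c_iw_i$. The map $c\mapsto\gamma_c(0)$ embeds a small ball as a submanifold $N$. All points of $N$ evolve from $\gamma(-T)$ in time $T$.

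At $x'=\gamma_c(0)$ we have $T_{x'}N\subset\mathcal R_{\gamma_c}$ and $\dim\mathcal R_{\gamma_c}\le r(x')=r$. Hence $T_{x'}N=\mathcal R_{\gamma_c}$, which contains $X_g(x')$ by the claim.

**The null distribution in case (b).** Before the construction, shrink $U$ to a small ball around a generic point of $S$. We can arrange that $S$ is the regular zero set there of $f_1,\dots,f_c\in I$, and that $\mathcal K$ has constant rank. Then $\mathcal K$ is spanned by fields $\lambda^iX_{f_i}$ with smooth $\lambda^i$.

Run the algorithm with smooth functions on this ball. The resulting ideal contains the $f_i$ and vanishes on a dense subset of $S$. It is therefore the ideal of all functions vanishing on $S$. So the functions $\lambda^if_i$ are first-class constraints, and $\mathcal K\subset TN$.

Conversely, $f$ agrees on $S$ with the Hamiltonian field of $H+(b_0^a+w^jb_j^a)\phi_a$. The flow of that field preserves $\Pi$ and $S$, hence $\mathcal K$. The vectors $b_j^aX_{\phi_a}$, $j\ge1$, lie in $\mathcal K$. Thus $\mathcal R_\gamma\subset\mathcal K$ for every $\gamma$, and $TN=\mathcal K$. ∎

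## 6. Proof of Theorem 4

The argument is modelled on the duality between controlled and conditioned invariant subspaces in linear control theory.

Write $\delta=X_{H'}$. Each $K_k$ is a $\partial$-ideal, $K_k\subset K_{k+1}$, and $\{K_k,I_0\}\subset I_k$. The last inclusion shows that replacing $H$ by $H'$ does not change the algorithm. We first claim that, as vector spaces,
$$I_{k+1}=I_0+\delta K_k.\tag{10}$$
By induction the right side contains $I_k$. For $c\in R$ and $f\in K_k$, it then also contains $c\,\delta f=\delta(cf)-(\delta c)f$. This proves (10).

We prove (4) by induction on $k$. The case $k=0$ is trivial. Let $g\in I_{k+1}$ be first class, and use (10) to write
$$g=\psi+\delta h,\qquad\psi\in I_0,\quad h\in K_k.$$

We show that $\{h,I_l\}\subset I$ by induction on $l$. For $l=0$ this holds because $h\in K_k$. For $f\in K_l$, equation (2) gives
$$\{h,\delta f\}=\delta\{h,f\}-\{g,f\}+\{\psi,f\}.$$
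The first term lies in $I$ by induction, since $\delta I\subset I$. The second lies in $I$ because $g$ is first class. The third lies in $I$ because $f\in K_l$. By (10), $\{h,I_{l+1}\}\subset I$.

Thus $h$ is first class. By (2) so is $\delta h$, and hence so is $\psi=g-\delta h$. Applying the induction hypothesis to $h\in I_k$ proves (4).

Now let $d=0$. On $\mathbb R\times U$ consider the vector fields $\partial_t+X_{H'+\psi}$, where $\psi$ ranges over the primary first-class constraints. They preserve $I$, so their flows preserve $\mathbb R\times Z$. In the analytic case this follows as in §5. If $I$ is finitely generated, it follows because the generators satisfy a homogeneous linear ODE along each trajectory. The trajectories of these fields in $\mathbb R\times Z$ are graphs of solutions of (T).

By (1) and (4), the Lie algebra generated by these fields contains $X_g$. By the orbit theorem [18], the orbits of a family of smooth vector fields are immersed submanifolds tangent to the Lie algebra that the family generates. Hence the $X_g$-trajectory of $(0,x)$ stays in the orbit of $(0,x)$, which is the second assertion.

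For $d=0$ the proof used no coordinates, so it applies on any Poisson manifold. ∎

## 7. Sharpness

In these examples $d=0$, the bracket is canonical, and $p$ is conjugate to $q$. The first two show that neither condition in the definition of a first-class constraint can be relaxed from $I$ to $\sqrt I$.

**Example 1: $g\in\sqrt I$ is not enough.** This is the standard type of counterexample. Take $H=\lambda p^2$ and $\phi=p_\lambda$. Then $I=(p_\lambda,p^2)$. Every solution has $p=0$ and $\dot q=0$, so $q$ is deterministic. The function $g=p$ lies in $\sqrt I$ and satisfies $\{g,I\}\subset I$, but $\{q,g\}=1$.

**Example 2: brackets that vanish on $Z$ are not enough.** This is a variant of [11, §5.1]. Take $H=pz-\lambda z^3$ with primary constraints $p_z,p_\lambda$. Then
$$I=(p_z,\ p_\lambda,\ z^3,\ p-3\lambda z^2),\qquad\sqrt I=(p_z,p_\lambda,z,p).$$
Again $\dot q=z=0$, so $q$ is deterministic. The constraint $g=p-3\lambda z^2$ is produced by the algorithm itself, and $\{g,\sqrt I\}\subset\sqrt I$. Yet $\{q,g\}=1$. Our definition excludes $g$, because $\{g,p_z\}=-6\lambda z\notin I$. So it is not sufficient to leave the constraints unmodified. Their brackets must also be tested in $I$.

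**Example 3: Theorem 3 cannot hold at every point.** Take $H=qp_z+z^2/2$ with primary constraints $p$ and $p_w+\lambda p_z$. The algorithm produces $p_z$ and then $z$. The remaining consistency condition is $q+\lambda u^2=0$, where $u^2$ is the second multiplier and $\lambda$ is constant in time.

Solutions pass through every point of $\{p=p_w=p_z=z=0\}$ with $\lambda\ne0$. Hence $I=(p,p_w,p_z,z)$, and $p$ is a first-class constraint. Points of $Z$ with $\lambda=q=0$ lie on constant solutions. The flow of $p$ moves them at once to points with $\lambda=0$ and $q\ne0$, which lie on no solution. This also shows that the hypothesis on $H'$ in Theorem 4 cannot be dropped.

**Example 4: a first-class Hamiltonian may exist nowhere.** Take $H=pz+e^\lambda q^3$ with primary constraints $p_z,p_\lambda$. The algorithm produces $p$, $q^2$, $qz$ and $z^3=X_H(qz^2)$. In fact
$$I=(p_z,\ p_\lambda,\ p,\ q^2,\ qz,\ z^3).$$
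To see that the algorithm stops, let $f$ be a combination of these generators in which $qz$ and $z^3$ have coefficients $b$ and $c$. Modulo the ideal, $\{f,p_z\}\equiv bq+3cz^2$ and $X_Hf\equiv bz^2$. If the first vanishes, so does the second.

A first-class Hamiltonian would require $z^2+uq\in I$ for some function $u$. This is impossible near every point of $Z$. Thus Theorems 1–3 cannot be reduced to Theorem 4 by discarding singular points.
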